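\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Rigidity of Integrable Lagrange Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi and Zhao proved that confocal conic sections are integrable reflection walls for the Lagrange problem in the plane, on the sphere and in the hyperbolic plane. We prove the converse, in a local form, in all three geometries and for all masses that are not simultaneously zero. If an analytic arc admits an analytic first integral near a tangent vector, for a set of energies of positive capacity, then it is a confocal conic section. When only one force is present, it is a geodesic, or a conic section focused at the Kepler center, or one centered at the Hooke center. The first step holds for any analytic metric and force function: an integrable wall is a geodesic, a curve of equilibria, or an orbit of the underlying system up to the sign of the force.
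\end{abstract}

\section{Introduction}

A mechanical billiard $(M,g,U,\B)$ consists of a Riemannian surface $(M,g)$, a force function $U$ and a curve $\B$, the reflection wall. Between impacts the particle obeys $\nabla_{\dot q}\dot q=\nabla U$, and at an impact the normal part of its velocity is reversed. The energy $\frac12g(\dot q,\dot q)-U$ is conserved. The billiard is integrable when the flow and the reflections share a second, independent first integral.

The Lagrange problem has two Kepler centers $Z_1,Z_2$, which are distinct and not antipodal, and a Hooke center $O$ at their midpoint. If $r_1,r_2,r$ are the distances to these points, its force function is
\begin{align*}
U&=m_1/r_1+m_2/r_2+fr^2 &&\text{in the plane},\\
U&=m_1\cot r_1+m_2\cot r_2+f\tan^2r &&\text{on the sphere},\\
U&=m_1\coth r_1+m_2\coth r_2+f\tanh^2r &&\text{in the hyperbolic plane},
\end{align*}
with $m_1,m_2,f\in\R$. A \emph{confocal conic section} is one with foci $Z_1,Z_2$. We include the degenerate ones: the two axes and, on the sphere, the equator with pole $O$.

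Takeuchi and Zhao \cite[Theorem 1]{TZ} proved that any combination of confocal conic sections is an integrable wall for the Lagrange problem. Their theorem unifies examples from \cite{GJ,Zhao,TZconf}, and they extended it to higher dimensions in \cite{TZhigh}. For separable forces in an ellipse see also Kozlov \cite{Kozlov}.

Whether other integrable walls exist is a mechanical version of the Birkhoff conjecture. Some partial answers are known.

For planar Kepler billiards in strictly convex analytic tables, Baranzini, Barutello, De Blasi and Terracini \cite{BBDT} showed that analytic integrability at high energies forces a focused ellipse, except possibly for one position of the center. Zhao \cite{Zhao0} studied the zero energy level.

For two attracting centers in the plane and a bounded analytic table containing the segment $Z_1Z_2$, Baranzini and Terracini \cite{BT} showed that a non-constant analytic first integral on a whole level of non-negative energy forces a confocal ellipse. Straight walls are considered in \cite{Bar}. The proofs in \cite{BBDT,BT} construct symbolic dynamics, and need the first integral far from the wall.

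For free motion, the walls with a polynomial first integral were determined by Bialy and Mironov \cite{BM} and Glutsyuk \cite{Glu}, following Bolotin. The preprints \cite{OA} prove that a strictly convex planar table which is integrable near its whole boundary is an ellipse.

In this paper we determine the integrable walls of every Lagrange problem with a non-zero force. By an \emph{arc} we mean a connected regular real-analytic curve that avoids the singularities of $U$. For an arc $\B$, let $\I(\B)$ be the set of energies $h$ with the following property:

\begin{quote}
Near some non-zero vector of energy $h$ tangent to $\B$, the energy level carries a non-constant real-analytic function which is invariant under the flow and under the reflection at $\B$.
\end{quote}

No regularity in $h$ is required. If the billiard has an analytic first integral independent of the energy, then $\I(\B)$ contains an interval. We need only that $\I(\B)$ is not \emph{polar}, that is, not of zero logarithmic capacity. Polar sets have Hausdorff dimension zero.

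\begin{theorem}\label{thm:main}
Consider the Lagrange problem in the plane, on the sphere or in the hyperbolic plane, with $(m_1,m_2,f)\neq(0,0,0)$. For an arc $\B$ the following are equivalent.
\begin{enumerate}
\item[(a)] The set $\I(\B)$ is not polar.
\item[(b)] The billiard has a first integral which is quadratic in the velocities and independent of the energy.
\item[(c)] The arc $\B$ is contained in
\begin{itemize}
\item a confocal conic section, if at least two of $m_1,m_2,f$ are non-zero;
\item a geodesic or a conic section focused at $Z_i$, if only $m_i$ is non-zero;
\item a geodesic or a conic section centered at $O$, if only $f$ is non-zero.
\end{itemize}
\end{enumerate}
\end{theorem}

The wall need not be closed or convex, it may have any position relative to the centers, and the forces may have any signs. For analytic first integrals, the theorem of Takeuchi and Zhao becomes an equivalence.

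\begin{cor}\label{cor:main}
Let at least two of $m_1,m_2,f$ be non-zero, and let $\B$ be a union of regular $C^1$ curves avoiding the singularities. The Lagrange billiard has a real-analytic first integral, independent of the energy on a dense set, if and only if $\B$ is a combination of confocal conic sections.
\end{cor}

The first step of the proof uses nothing about the Lagrange problem. Let $n$ be a unit normal of $\B$ and $\kappa n$ its geodesic curvature vector.

\begin{theorem}\label{thm:orbit}
Let $(M,g)$ and $U$ be real-analytic, and let $\B$ be an arc for which $\I(\B)$ is not polar. Then $\B$ is a geodesic, or there is $h_*\in\R$ such that
\begin{equation}\label{eq:orbit}
\partial_nU=2\kappa\,(U+h_*)\quad\text{along }\B .
\end{equation}
\end{theorem}

Equation \eqref{eq:orbit} says that $\B$ is an orbit for $U$ where $U+h_*>0$, and an orbit for $-U$ where $U+h_*<0$. If $U+h_*$ vanishes on $\B$, the arc consists of equilibria.

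For closed planar walls, the choice of the forces in \cite{TZ} is optimal as well. The next theorem is the only result of this paper that relies on \cite{OA}.

\begin{theorem}\label{thm:closed}
Let $\B$ be a simple closed regular analytic curve in the plane, let $U$ be analytic near $\B$, and suppose that $\I(\B)$ is not polar. Then $\B$ is an ellipse. If $U$ is a sum of finitely many Kepler and Hooke force functions, then every Kepler center with non-zero mass is a focus of $\B$, and the Hooke terms add up to $f|q-O|^2+\mathrm{const}$, where $O$ is the center of $\B$.
\end{theorem}

One energy is not enough in Theorem \ref{thm:main}: at zero energy, the image of any conic section under $z\mapsto z^2$ is an integrable wall for the planar Kepler problem \cite{TZconf,Zhao0}. Smooth local first integrals are not enough either, since they always exist at a non-degenerate tangency \cite{Mel}. We do not treat the case $m_1=m_2=f=0$, which is a local form of the classical Birkhoff conjecture.

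Our method is to continue a formal first integral, first to complex energies and then along the complexified wall, until it meets a point where it must diverge. The formal integral goes back to Lazutkin \cite{Laz} and Melrose \cite{Mel}. The use of Bernstein's lemma for series that depend polynomially on a parameter is due to Ilyashenko and P\'erez-Marco \cite{PM}. Inflection points and Pl\"ucker-type counts were used as obstructions to polynomial integrability in \cite{BM,Glu}. Our divergence argument is in the spirit of Baker's work on parabolic germs \cite{Baker}. The projective correspondence of Albouy \cite{Alb}, in the form given in \cite{TZ}, lets us treat the three geometries together.

In Section \ref{sec:principles} we study billiard maps near tangent vectors. In Section \ref{sec:models} we find singular points that exclude integrability. Theorem \ref{thm:orbit} is proved in Section \ref{sec:energy}, Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:Lagrange}, and Theorem \ref{thm:closed} in Section \ref{sec:closed}.

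\section{Principles of Glancing Dynamics}\label{sec:principles}

\subsection{Glancing Maps}

A \emph{glancing map} over a domain $D\subset\C$ is a holomorphic map, defined near $D\times\{0\}$, of the form
\[
T(x,v)=\bigl(x+v\,a(x,v),\ v+v^2b(x,v)\bigr),\qquad a(x,0)\neq0\text{ on }D .
\]
The notion is invariant under changes of coordinates $(\tilde x(x),\tilde v(x,v))$ that preserve $\{v=0\}$, so $D$ may also be a Riemann surface.

The main example is a \emph{bouncing system}. It consists of a holomorphic equation $y''=\Phi(x,y,y')$ and a holomorphic reflection $v\mapsto-v+O(v^2)$ of the slope $v=y'$ on the wall $y=0$. Where $\Phi(x,0,0)\neq0$, the solution leaving $(x,0)$ with slope $v$ returns to the wall at $x-2v/\Phi(x,0,0)+O(v^2)$ with slope $-v+O(v^2)$. After the reflection we get a glancing map. If no reflection is specified, it is $v\mapsto-v$.

The operator $T^*-1$ raises the order in $v$ on $\mathcal O(D)[[v]]$. Hence $\log T^*$ is a well-defined derivation $vA\partial_x+v^2B\partial_v$, with $A(x,0)=a(x,0)$. We call
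\[
S=B/A=\sum_{k\geq0}S_k(x)v^k
\]
the \emph{slope series} of $T$. A series $F$ satisfies $F\circ T=F$ if and only if
\begin{equation}\label{eq:slope}
F_x+vSF_v=0 .
\end{equation}

We say that $T$ is \emph{integrable at} $x_0$ if it has a non-constant invariant holomorphic germ at $(x_0,0)$. This holds if and only if $S$ converges there, that is, $|S_k|\leq C^{k+1}$ near $x_0$. Indeed, a formal power series which is a quotient of convergent series converges. Conversely, if $S$ converges, any first integral of $dv/dx=vS$ solves \eqref{eq:slope}.

\subsection{Propagation along the Wall}

\begin{prop}\label{prop:prop}
A glancing map over a connected Riemann surface which is integrable at one point is integrable at every point.
\end{prop}

\begin{proof}
The set of points of integrability is open. Let $x_1$ be a boundary point. Near $x_1$ choose $e(x)\neq0$ with $e'/e=-b(x,0)/a(x,0)$, and take $\int e(x)\,dx/a(x,0)$ and $e(x)v$ as new coordinates. Then
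\[
T^{\pm1}(x,v)=\bigl(x\pm v+O(v^2),\ v+O(v^3)\bigr).
\]
After a translation we may assume that this holds on $|x|\leq2R$, that $0<|x_1|<R/2$, and that there is a non-constant invariant germ $F$ at $(0,0)$. Write
\[
F(x,\theta x)=\sum_mP_m(\theta)x^m,\qquad\deg P_m\leq m .
\]

Let $\theta\neq0$ be real and small, and let $N$ be the integer part of $1/\theta$. For $|x|\leq R$ and $j$ between $0$ and $N$, summing the errors gives
\[
T^{-j}(x,\theta x)=\bigl((1-j\theta)x+O(\theta x),\ \theta x+O(\theta^2x)\bigr).
\]
So there is $\theta_0>0$ such that, for $|\theta|\leq\theta_0$, the function $F(T^{-N}(x,\theta x))$ is holomorphic on $|x|\leq R$ and bounded independently of $\theta$. For small $x$ it equals $F(x,\theta x)$. Thus $|P_m|\leq CR^{-m}$ on $[-\theta_0,\theta_0]$.

By Bernstein's inequality, $|P_m|\leq C(3/(2R))^m$ on a complex neighborhood of this interval which does not depend on $m$. Therefore $\sum P_m(v/x)x^m$ continues $F$ to a neighborhood of $\{0<|x|<2R/3,\ v=0\}$. The continuation is invariant, so $T$ is integrable at $x_1$.
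\end{proof}

\subsection{Limits of Integrable Maps}\label{sub:limits}

Let $T_\eps$, $|\eps|\leq\eps_0$, be a holomorphic family of glancing maps. We call it \emph{uniformly integrable} if $|S_k(x,\eps)|\leq C^{k+1}$ for all $\eps$ and all $x$ in some disc. Then $T_0$ is integrable, and every Taylor coefficient of $S$ with respect to $\eps$ is a convergent series. Each $S_k$ is holomorphic in $\eps$, so by the maximum principle it suffices to check the bound on the circle $|\eps|=\eps_0$.

Suppose, for example, that a system is integrable over a punctured neighborhood of $x=0$, or over a finite cover of one. Substitute $(\eps^ax,\eps^by)$ for $(x,y)$, with $x$ near $1$, and suppose that the resulting family of glancing maps extends holomorphically to $\eps=0$. We call this a \emph{rescaling}. The circle $|\eps|=\eps_0$ involves only a compact part of the punctured neighborhood. Hence:

\emph{A rescaling of an integrable system is uniformly integrable.}

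\section{Non-Integrable Models}\label{sec:models}

\subsection{The Homogeneous Models}

Fix a real number $d>2$, and consider motion along straight lines with the wall $y=x^d$, near $x=1$. Write the slope of a line through $(x,x^d)$ as $x^{d-1}W$, so that the tangent has $W=d$. Models I, II and III have the reflection law $u\mapsto-u$, where respectively
\[
u=W-d,\qquad u=\log\frac Wd,\qquad u=\log\frac{W-1}{d-1}.
\]
The bouncing system $y''=cx^{d-2}$, $c\neq0$, becomes Model I after we subtract a multiple of $x^d$ from $y$ and multiply by a constant.

\begin{prop}\label{prop:models}
None of the three models is integrable.
\end{prop}

\begin{proof}
\emph{The functional equation.} The chord from $x$ to $xe^\tau$ has
\[
W=W(\tau)=\frac{e^{d\tau}-1}{e^\tau-1}
\]
at its initial point and $W=W(-\tau)$ at its end. Let $u(\tau)=u_1\tau+u_2\tau^2+\cdots$ be the corresponding value of $u$, and let $\tau(u)$ be the inverse function. Then
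\[
T(x,u)=(xe^{\tau(u)},\varphi(u)),\qquad\varphi(u)=-u(-\tau(u)).
\]
Put $\nu=-u_1/(2u_2)$. In Model I we have $\nu=-3/(2d-1)$. In Models II and III,
\[
u(\tau)=k\tau+\psi(\tau),\qquad\psi(\tau)=\log\frac{\sinh(n\tau/2)}{n\sinh(\tau/2)},\qquad\nu=-\frac{12k}{n^2-1},
\]
where $n=d$, $k=(n-1)/2$ in Model II, and $n=d-1$, $k=(n+1)/2$ in Model III.

Suppose that $T$ is integrable. It commutes with dilations of $x$, so its invariant foliation has the form $d\log x=w(u)\,du$. Here $w$ is a meromorphic germ with a simple pole of residue $\nu$ at $0$. The reflection conjugates $T$ to $T^{-1}$, so $w$ is odd. Invariance of the foliation means that
\begin{equation}\label{eq:w}
w(u)=w(\varphi(u))\,\varphi'(u)-\tau'(u).
\end{equation}

\emph{Continuation of $w$.} Consider Models II and III first. Let $\Pi$ be the half-strip $\Re\tau\geq0$, $|\Im\tau|\leq2\pi/n$ without its two corners. We make three observations.

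First, $\Re u(-\tau)<0$ on $\Pi\setminus\{0\}$. Indeed
\[
|e^{u(-\tau)}|\leq\Bigl|\frac{1-e^{-n\tau}}{n(1-e^{-\tau})}\Bigr| .
\]
At $\tau=i\theta\neq0$ the right side is $\sin(n\theta/2)/(n\sin(\theta/2))<1$. On the horizontal edges it is at most $(1-s^n)/(n(1-s))<1$, where $s=|e^{-\tau}|$. It is bounded, so the maximum principle applies.

Second, $\Im\psi$ has the sign of $\Im\tau$ when $\Re\tau>0$. In the upper half of $\Pi$ this harmonic function is bounded, vanishes on both axes, and equals $\pi-\arg\sinh(\tau/2)>0$ on the top edge.

Third, $u'\neq0$ on $\Pi$. Indeed $u'(0)=k$, while $W'(\tau)=0$ with $\tau\neq0$ implies $W(-\tau)=d$, contrary to the first observation.

Let $H=\{\Re u\geq0,\ |\Im u|\leq2\pi k/n\}$. By the first two observations, $u$ maps $\partial\Pi\setminus\{0\}$ outside $H$. Moreover $\Re u\to-\infty$ at the corners, and $\Re u\to+\infty$ at infinity. So $u^{-1}(H)\to H$ is a covering, and $\tau(u)$ continues holomorphically to a neighborhood of $H$, with $\tau(H)\subset\Pi$. The same two observations show that $\varphi=k\tau-\psi(\tau)$ maps $H\setminus\{0\}$ into the interior of $H$.

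In Model I take $H=\{\Re u\geq0\}$. For $u\in H$ the number $\log(W/d)$ lies in the half-strip of Model II, whose half-width is $\pi(d-1)/d>\pi/2$. So $\tau(u)$ again continues to $H$. Since $|W(-\tau)|<d$ for $\tau\neq0$, the map $\varphi=d-W(-\tau)$ again sends $H\setminus\{0\}$ into the interior of $H$.

In all three models $0<\varphi(u)<u$ for small $u>0$. By Vitali's theorem the iterates of $\varphi$ tend to $0$ locally uniformly in the interior of $H$. Iterating \eqref{eq:w}, we continue $w$ to a neighborhood of $H\setminus\{0\}$. As $w$ is odd, it is holomorphic on $(H\cup-H)\setminus\{0\}$.

\emph{The contradiction.} In Model I, as $u\to\infty$ in $H$, we have $\varphi\to d-1$, $u\varphi'\to0$ and $u\tau'\to1/(d-1)$. By \eqref{eq:w}, the even entire function $uw(u)$ tends to $-1/(d-1)$, so it is constant. Its value at $0$ is $-3/(2d-1)$. This gives $d=2$.

In Models II and III we claim that $w\to-1/(n-1)$ as $\Re u\to+\infty$ in $H$. In Model II this follows from $\varphi\to\log n$, $\varphi'\to0$ and $\tau'\to1/(n-1)$. In Model III we have $\varphi=u/n+O(1)$ and $\varphi',\tau'\to1/n<1$. So $\tilde w=w+1/(n-1)$ satisfies $\tilde w=(\tilde w\circ\varphi)\varphi'+o(1)$. This shows first that $\tilde w$ is bounded near infinity, and then that it tends to $0$.

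For $0<\theta<2\pi/n$, let $I(\theta)$ be the integral of $w\,du$ along the vertical segment from $u(i\theta)$ to $u(-i\theta)$, which lies in the interior of $-H$. By \eqref{eq:w}, oddness and analytic continuation, $I'(\theta)=i$. As $\theta\to0$ we have $I\to i\pi\nu$. As $\theta\to2\pi/n$ the segment moves to $\Re u=-\infty$, where $w\to1/(n-1)$, so $I\to-4\pi ik/(n(n-1))$. Therefore
\[
\frac{12k}{n^2-1}=\frac2n+\frac{4k}{n(n-1)} .
\]
In Model II this gives $d=2$. In Model III it reads $6/(n-1)=4/(n-1)$. Both are false.
\end{proof}

\subsection{The Linear Model}

\begin{prop}\label{prop:linear}
Let $j\geq1$ be odd and $cc'\neq0$. A holomorphic family of bouncing systems near $x=1$ of the form
\[
y''=c+\eps^2\Phi_1(x,\eps^2)+c'\eps^jx^{j/2}+O(\eps^{j+1}),\qquad v\mapsto-v+O(\eps^{j+1}),
\]
is not uniformly integrable.
\end{prop}

\begin{proof}
We may take $c=-2$. As $j$ is odd, the coefficient of $\eps^j$ in $S$ is the derivative $S^1$ at $t=0$ of the slope series of $y''=-2+t\gamma(x)$, where $\gamma=c'x^{j/2}$. The glancing map of this system is
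\[
(x,v)\mapsto\Bigl(x+v+O(t),\ v+\frac tv\int_0^v(v-2s)\gamma(x+s)\,ds+O(t^2)\Bigr).
\]
A formal first integral $v+tF_1+O(t^2)$ therefore satisfies
\[
F_1(x+v,v)-F_1(x,v)=-\frac1v\int_0^v(v-2s)\gamma(x+s)\,ds,\qquad\partial_xF_1=-vS^1 .
\]
With $z=v\partial_x$ and the Bernoulli numbers $B_{2k}$, this gives
\[
vS^1=\Bigl(\frac2z-\coth\frac z2\Bigr)\gamma=-2\sum_{k\geq1}\frac{B_{2k}}{(2k)!}\,\gamma^{(2k-1)}(x)\,v^{2k-1}.
\]
We have $|B_{2k}|/(2k)!\geq2(2\pi)^{-2k}$, and the derivatives of $x^{j/2}$ grow factorially. So $S^1$ diverges.
\end{proof}

\subsection{Forbidden Points of a Wall}

A branch of a curve in $\C P^2$ has \emph{type} $(a,b)$, with $a<b$, if it has a parametrization $x=t^a$, $y=t^b(1+O(t))$ in some affine chart.

Let $Q$ be a quadratic form in the homogeneous coordinates of lines. The \emph{$Q$-billiard} on a curve has straight trajectories. At a point with tangent line $\ell_0$, where $Q(\ell_0)\neq0$, the reflection is
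\begin{equation}\label{eq:refl}
\ell\mapsto2\,\frac{Q(\ell,\ell_0)}{Q(\ell_0)}\,\ell_0-\ell .
\end{equation}
This is a glancing map over the set of points of type $(1,2)$ with $Q(\ell_0)\neq0$.

\begin{prop}\label{prop:forbidden}
The following systems are not integrable over a punctured neighborhood of the indicated point.
\begin{enumerate}
\item[(i)] A bouncing system which is holomorphic at an isolated zero of $\Phi(x,0,0)$.
\item[(ii)] The system $y''=c_0+c_1x+c_2x^{3/2}+O(x^2)$ at $x=0$, where the right side is a convergent series in $x^{1/2}$ and $c_2\neq0$.
\item[(iii)] The $Q$-billiard at a branch of type $(a,b)$ with $b>2a$, whose tangent line is not in the kernel of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If the zero is $x=0$ and has order $j$, the rescaling $(\eps x,\eps^{j+2}y)$ has the limit $y''=cx^j$. This is Model I.

(ii) If $c_0\neq0$, apply Proposition \ref{prop:linear} with $j=3$ to the rescaling $(\eps^2x,\eps^4y)$. If $c_0=0$, then $(\eps^2x,\eps^6y)$ or $(\eps^2x,\eps^7y)$ gives Model I with $d=3$ or $d=7/2$.

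(iii) The rescaling $(\eps^ax,\eps^by)$ turns the wall into $y=x^d(1+O(\eps))$, with $d=b/a$. On the line $y=px-p'$, the rescaled form is
\[
Q_0+\eps^{b-a}Q_1p+\eps^bQ_2p'+O(\eps^{2(b-a)}).
\]
By hypothesis $(Q_0,Q_1,Q_2)\neq0$ and $2(b-a)>b$. After division by a power of $\eps$, the form therefore tends to a non-zero multiple of $1$, $p$ or $p'$. On the lines through $(x,x^d)$ these are multiples of $1$, $W$ and $W-1$, and none vanishes on the tangent. The limit of \eqref{eq:refl} is then the reflection of Model I, II or III respectively.
\end{proof}

\section{Integrable Reflection Walls as Orbits}\label{sec:energy}

Let $g$ and $U$ be analytic. Near a point of $\B$ take analytic isothermal coordinates in which $g=\Lambda(dx^2+dy^2)$ and $\B=\{y=0\}$. The trajectories of energy $h$ are the geodesics of $J(dx^2+dy^2)$, where $J=(U+h)\Lambda$. So the billiard is the bouncing system
\begin{equation}\label{eq:Jacobi}
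y''=\Phi=\frac{(1+y'^2)(J_y-y'J_x)}{2J}.
\end{equation}
For every complex $h$ it defines a glancing map $T_h$ over the points of the complexified wall where $JJ_y\neq0$. Taking $J=\Lambda$, we get the free billiard $T_\infty$.

\begin{prop}\label{prop:energy}
Suppose that $\I(\B)$ is not polar and that $J_y(x,0)$ does not vanish identically in $(x,h)$. Then in one such chart there are a disc $D$ with real center and a constant $C$ such that
\begin{equation}\label{eq:BW}
|(JJ_y)^{2k+2}S_k(x,h)|\leq C^{k+1}(1+|h|)^{4k+4}\qquad(x\in D,\ h\in\C).
\end{equation}
In particular, $T_h$ is integrable for every $h\in\C\cup\{\infty\}$ for which it is defined.
\end{prop}

\begin{proof}
Put $\Phi_{ijl}=\partial_x^i\partial_y^j\partial_{y'}^l\Phi(x,0,0)$. By construction, $S_k$ is a universal polynomial in the $\Phi_{ijl}$ and $\Phi_{000}^{-1}$. The substitution $(\mu x,\nu y)$ multiplies $\Phi_{ijl}$ by $\mu^{2+i-l}\nu^{j+l-1}$ and $S_k$ by $\mu^{1-k}\nu^k$. Hence every monomial $\Phi_{000}^e\prod\Phi_{ijl}$ of $S_k$, with the product taken over non-zero indices, satisfies
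\[
\sum(i+2j+l)=k+1,\qquad e=\sum(j+l-1)-k .
\]
It follows that $-2k-1\leq e\leq0$ and $\sum(i+j+1)\leq2k+2$. In \eqref{eq:Jacobi} we have $\Phi_{000}=J_y/(2J)$, and $J^{i+j+1}\Phi_{ijl}$ is a homogeneous polynomial of degree $i+j+1$ in $J$ and its derivatives. So $P_k=(JJ_y)^{2k+2}S_k$ is a polynomial in $h$ of degree at most $4k+4$. Its coefficient of $h^{4k+4}$ is the same expression for $T_\infty$.

There is at most one $h$ with $J_y(x,0)\equiv0$. Every other $h\in\I(\B)$ belongs to one of the compact sets
\[
\{h:\ |h|\leq C,\ \ |P_k(x,h)|\leq C^{k+1}\text{ for all }k\text{ and all }x\in D\},
\]
where $C$ is an integer and $D$ runs through countably many discs in countably many charts. A countable union of polar sets is polar, so one of these sets, say $K$, is not polar.

Bernstein's lemma \cite[Theorem 5.5.7]{Ran} gives a constant $C_K$ such that $|P(h)|\leq C_K^N(1+|h|)^N\max_K|P|$ on $\C$ for all polynomials $P$ of degree at most $N$. This proves \eqref{eq:BW}. For $T_\infty$, divide by $|h|^{4k+4}$ and let $h\to\infty$.
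\end{proof}

We now prove Theorem \ref{thm:orbit}.

\begin{proof}
Suppose that $\B$ is not a geodesic, so that $\Lambda_y\not\equiv0$ on the wall. There we have
\[
J_y=\Lambda_y\,(h-h_*(x)),\qquad h_*=-U-U_y\Lambda/\Lambda_y .
\]
Equation \eqref{eq:orbit} says that $h_*$ is constant. Suppose that it is not. Take a generic point of $D$ as the origin, and put $h=h_*(0)$. By Proposition \ref{prop:energy}, $T_h$ is integrable over a punctured neighborhood of $0$.

If $U_y\not\equiv0$ on the wall, then $J(0,0)\neq0$, and $\Phi(x,0,0)$ has an isolated zero at $0$. This contradicts Proposition \ref{prop:forbidden}(i).

If $U_y\equiv0$ on the wall, then $U(x,0)+h$ has a simple zero at $0$. The rescaling $(\eps x,\eps^2y)$ of \eqref{eq:Jacobi} has the limit $y''=c-y'/(2x)$, where $c=\Lambda_y/(2\Lambda)\neq0$ is evaluated at the origin. With $x=t^2$ this is $y_{tt}=4ct^2$, which is Model I with $d=4$. This contradicts Proposition \ref{prop:models}.
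\end{proof}

\section{Integrable Lagrange Billiards}\label{sec:Lagrange}

\subsection{A Common Chart for the Three Geometries}

We recall the correspondence of \cite{Alb} and \cite[Sections 3 and 5]{TZ}. Project the hemisphere around $O$, or the hyperboloid, centrally onto its tangent plane at $O$. We make a linear change of coordinates $q=(x,y)$ and multiply $m_1,m_2,f$ and the energy by positive constants. Then $Z_1=(-1,0)$ and $Z_2=(1,0)$, and after a time change the trajectories solve
\begin{equation}\label{eq:planar}
\ddot q=\nabla U_0,\qquad2U_0=\frac{m_1}{r_1}+\frac{m_2}{r_2}+f(x^2+y^2).
\end{equation}
From now on $r_1,r_2$ are Euclidean distances in this chart. With $L=x\dot y-y\dot x$, the level of energy $h$ of the original system is $Q=2(U+h)$, where
\begin{equation}\label{eq:Q}
\begin{split}
Q&=\dot x^2+\dot y^2+\delta(\dot x^2+L^2),\\
2U&=\frac{m_1(1-\delta x)}{r_1}+\frac{m_2(1+\delta x)}{r_2}+f\bigl((1+\delta)x^2+y^2\bigr).
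\end{split}
\end{equation}
Here $\delta=0$ for the plane, $\delta>0$ for the sphere, and $-1<\delta<0$ for the hyperbolic plane.

Geodesics become lines, and confocal conic sections become Euclidean confocal conic sections. The numbers $(\dot x,\dot y,L)$ are homogeneous coordinates of the tangent line of a trajectory. On each tangent plane $Q$ is a multiple of the metric. So the reflection law is \eqref{eq:refl}, and $T_\infty$ is the $Q$-billiard. The form $Q$ is non-degenerate if $\delta\neq0$, and its kernel is the line at infinity if $\delta=0$.

The force is
\begin{equation}\label{eq:force}
(F_1,F_2)=\nabla U_0=\frac12\sum_{i=1}^2\Bigl(f-\frac{m_i}{r_i^3}\Bigr)(q-Z_i).
\end{equation}
For $(m_1,m_2,f)\neq0$ it has finitely many real zeros off the $x$-axis. So no arc which is not straight consists of equilibria.

By an \emph{orbit} we mean a solution curve of \eqref{eq:planar}, where time may be complex. For a curve $q(s)$ put
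\[
\mathcal LV=2V\,q'\wedge q''-|q'|^2\,q'\wedge\nabla V .
\]
An arc which is not straight is an orbit if and only if $\mathcal L(U_0+c)=0$ for a constant $c$. Note that $\mathcal L$ is linear.

We use the elliptic coordinates $r_1=\xi+\eta$, $r_2=\xi-\eta$, for which $x=\xi\eta$ and $y^2=(\xi^2-1)(1-\eta^2)$. With $dt=r_1r_2\,d\tau$, the classical separation of variables reads
\begin{equation}\label{eq:sep}
\begin{aligned}
\xi_\tau^2&=(\xi^2-1)\,\alpha(\xi),&\alpha&=f\xi^4+c_2\xi^2+\mu_+\xi+c_0,\\
\eta_\tau^2&=(\eta^2-1)\,\beta(\eta),&\beta&=f\eta^4+c_2\eta^2+\mu_-\eta+c_0 .
\end{aligned}
\end{equation}
Here $\mu_\pm=m_1\pm m_2$, and $c_0,c_2$ are constants of motion with $2h=f+c_2-\delta c_0$. Along a solution,
\[
r_1r_2|\dot q|^2=\alpha-\beta,\qquad r_1r_2Q=(1+\delta\eta^2)\alpha-(1+\delta\xi^2)\beta .
\]
The system \eqref{eq:sep} is symmetric under the exchange of $(\xi,\mu_+)$ and $(\eta,\mu_-)$. We shall use the following fact several times:
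\begin{equation}\label{eq:ratio}
\text{if }m_1m_2\neq0,\text{ no orbit has }\eta=k\xi\text{ with a constant }k\neq0,\pm1 .
\end{equation}
Indeed, the odd part of $(k^2\xi^2-1)\beta(k\xi)=k^2(\xi^2-1)\alpha(\xi)$ gives $\mu_+=k\mu_-$ and $\mu_-=k\mu_+$.

In the next three subsections we assume that \emph{at least two of $m_1,m_2,f$ are non-zero, $\B$ lies in the chart, and $\I(\B)$ is not polar}.

\subsection{Geodesic Reflection Walls}

\begin{prop}\label{prop:lines}
If $\B$ is straight, it lies on one of the two coordinate axes.
\end{prop}

\begin{proof}
Suppose that it does not. After a Euclidean motion the wall is $y=0$, and the trajectories of energy $h$ solve
\begin{equation}\label{eq:line}
y''=(F_2-y'F_1)\,\frac{Q|_{\dot q=(1,y')}}{2(U+h)}.
\end{equation}
By \eqref{eq:force}, $F_2(x,0)=k_0+k_1r_1^{-3}+k_2r_2^{-3}$. The constant $k_i$ vanishes exactly when the corresponding mass vanishes or the line passes through the corresponding center. The line contains at most one of $O,Z_1,Z_2$. Moreover $r_1$ and $r_2$ have no common complex zero on it, since it is not the bisector of $Z_1Z_2$. Hence $F_2(x,0)\not\equiv0$. By Propositions \ref{prop:prop} and \ref{prop:energy}, for generic $h$ the map $T_h$ is integrable over the complexified line, for all determinations of $r_1,r_2$, outside finitely many points. There are three cases.

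\emph{Case 1: the line contains a Kepler center with non-zero mass.} Take this center as the origin. Then $F_2(x,0)$ is holomorphic at $0$, of some order $j\geq0$. The rescaling $(\eps x,\eps^{j+3}y)$ of \eqref{eq:line} has the limit
\[
y''=\frac{xy'-y}{2x^2}+cx^{j+1},\qquad c\neq0 .
\]
With $x=t^2$ and $y=tY$ this is $Y_{tt}=4ct^{2j+3}$, which is Model I. This is a contradiction.

\emph{Case 2: at least two of the $k_i$ are non-zero, and Case 1 does not hold.} If $k_0\neq0$, then $F_2(x,0)$ is a non-constant algebraic function which tends to $k_0$ at infinity, so it has a finite zero. If $k_0=0$, it vanishes where $r_1/r_2$ is a non-real cube root of $-k_1/k_2$. Such a point exists, and it is finite because $r_1/r_2\to\pm1$ at infinity. In both situations \eqref{eq:line} is holomorphic at the zero for generic $h$. This contradicts Proposition \ref{prop:forbidden}(i).

\emph{Case 3: $f\neq0$, the line contains $O$, and only one Kepler mass $m$ is non-zero.} Take $O$ as the origin, and let $(\zeta_1,\zeta_2)$ be the Kepler center. Then $\zeta_1\zeta_2\neq0$. Put $z=1/x$ and $Y=y/x$, so that $Y_z=y-xy'$ and $Y_{zz}=x^3y''$. The reflection \eqref{eq:refl} is holomorphic at $z=0$. By \eqref{eq:Q}, the fraction in \eqref{eq:line} is $f^{-1}z^2(1+O(|z|^2+|Y|+|Y_z|))$. The rescaling $(\eps z,\eps^4Y)$ therefore gives
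\[
Y_{zz}=\frac{Y_z}z+\frac{m\zeta_2}{2f}\,z^2(1+3\eps\zeta_1z)+O(\eps^2),\qquad v\mapsto-v+O(\eps^3).
\]
With $X=z^2$ this is $Y_{XX}=\frac{m\zeta_2}{8f}(1+3\eps\zeta_1X^{1/2})+O(\eps^2)$, contrary to Proposition \ref{prop:linear}.
\end{proof}

\subsection{Algebraicity of Curved Reflection Walls}

Now let $\B$ not be straight. By Theorem \ref{thm:orbit} it is an orbit, with real constants $c_0,c_2$ and energy $h_*$. Propositions \ref{prop:prop}, \ref{prop:forbidden}(iii) and \ref{prop:energy}, applied to $T_\infty$, give the following property.

\begin{quote}
$(*)$\quad On the analytic continuation of $\B$, every branch whose tangent is not the line at infinity has type $(a,b)$ with $b\leq2a$.
\end{quote}

\begin{prop}\label{prop:alg}
The arc $\B$ lies on an algebraic curve.
\end{prop}

\begin{proof}
We may assume that $\xi$ and $\eta$ are both non-constant on $\B$. Let $C_\pm$ be the compact Riemann surfaces of the two curves \eqref{eq:sep}. If a curve is reducible, take the component that carries $\B$. Put $\omega_+=d\xi/\xi_\tau$, $\omega_-=d\eta/\eta_\tau$ and $\omega=\omega_+-\omega_-$. Let $C_\pm^\circ$ be the complement of the poles of $\omega_\pm$. It is complete for the metric $|\omega_\pm|$.

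Let $\Sigma$ be the Riemann surface of the full continuation of $\B$ in $C_+^\circ\times C_-^\circ$. Locally it is a branch of a level set of $\int\omega$, so only finitely many of its points lie over any given point of the product. By completeness, paths of finite length in either factor lift to $\Sigma$. Hence the number of sheets of $\Sigma\to C_\pm^\circ$, counted with multiplicity, is constant. If it is finite, the projection is proper.

\medskip
\emph{Step 1: if $f\mu_+\neq0$, then $\Sigma\to C_+^\circ$ has finitely many sheets.}

Since $f\neq0$, the points with $\xi=\infty$ belong to $C_+^\circ$. It suffices to show that no point of $\Sigma$ has
\begin{equation}\label{eq:bad}
\xi=\infty,\qquad\eta=\eta_0\in\C,\qquad(1+\delta\eta_0^2)\,\beta(\eta_0)\neq0 .
\end{equation}
We linearize the billiard at the energy $h_*$. On $\Sigma$ put
\[
p_1=\frac{\xi^2}\alpha-\frac{\eta^2}\beta,\qquad p_0=\frac{1+\delta\xi^2}\alpha-\frac{1+\delta\eta^2}\beta=-\frac{r_1r_2Q}{\alpha\beta}\not\equiv0 .
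\]
Near a generic point of the wall use the coordinates $\tau=\int\omega_+$ and $\eps Y=2\int\omega$, with the wall at $Y=0$. The trajectories of energy $h_*+\eps/2$ are obtained by replacing $c_0,c_2$ with $c_0+\eps k$, $c_2+\eps(1+\delta k)$, where $k$ is a constant. They satisfy $Y_\tau=p_1+kp_0+O(\eps)$. Put $dX=p_0\,d\tau$ and eliminate $k$. We get a holomorphic family of bouncing systems with the limit
\begin{equation}\label{eq:limit}
Y_{XX}=\frac d{dX}\Bigl(\frac{p_1}{p_0}\Bigr).
\end{equation}
If the right side is not identically zero, this family is uniformly integrable by \eqref{eq:BW} and Section \ref{sub:limits}. Then \eqref{eq:limit} is integrable over $\Sigma$ minus a discrete set, by Proposition \ref{prop:prop}.

At a point \eqref{eq:bad} put $z=1/\xi$. A suitable affine function $s$ of $\tau$ has the expansion $s=z^2+cz^4-\frac{\mu_+}{5f}z^5+O(z^6)$. Hence
\[
\frac{\xi^2}\alpha=\frac sf+c's^2-\frac{4\mu_+}{5f^2}\,s^{5/2}+O(s^3),\qquad\frac1\alpha=\frac{s^2}f+O(s^3),
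\]
while $\eta$ is holomorphic in $s$. At this point $p_0$ is finite and non-zero, and we choose $X=0$ there. We have
\[
\frac{p_1}{p_0}=\frac\lambda{1+\delta\lambda},\qquad\lambda=\frac{\eta^2-\beta\xi^2/\alpha}{1-\beta/\alpha}.
\]
It follows that $p_1/p_0=a_0+a_1X+a_2X^2+a_3X^{5/2}+O(X^3)$, a convergent series in $X^{1/2}$ with $a_3\neq0$. This contradicts Proposition \ref{prop:forbidden}(ii).

\medskip
\emph{Step 2: the case $f\mu_+\mu_-\neq0$.}

By Step 1 and symmetry, both projections of $\Sigma$ are proper. So the part of $\Sigma$ where $|\eta|\geq R$ is compact for large $R$, and $\eta$ is bounded near the punctures of $C_+^\circ$. The symmetric functions of the values of $\eta$ over a point of $C_+^\circ$ are therefore meromorphic on $C_+$. Thus $\eta$ is an algebraic function of $\xi$.

\medskip
From now on $f\mu_+\mu_-=0$. Since two of the parameters are non-zero, this implies $m_1m_2\neq0$.

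\medskip
\emph{Step 3: the curve of inflection points.}

Put $q_\pm=m_1r_2^2\pm m_2r_1^2=\mu_\pm(\xi^2+\eta^2)-2\mu_\mp\xi\eta$. The velocity given by \eqref{eq:sep} is parallel to the force, for one of the two signs of $\xi_\tau$, on the zero set of
\[
N=(\eta^2-1)\,\alpha\,(q_--2f\eta r_1^2r_2^2)^2-(\xi^2-1)\,\beta\,(q_+-2f\xi r_1^2r_2^2)^2 .
\]
On $r_1=0$ we have $N=m_1^3(\xi^2-1)r_2^5$. So $r_1$ does not divide $N$, and neither does $r_2$.

Nor is $N$ a product $N_1(\xi)N_2(\eta)$. If it were, its lowest homogeneous part would be a monomial dividing $N$. For $c_0\neq0$ this part is $4c_0m_1m_2r_1^2r_2^2$. For $c_0=0$ it is $\mu_-\eta q_+^2-\mu_+\xi q_-^2$, which is a monomial only if $\mu_+\mu_-=0$. If, say, $\mu_-=0$, it equals $-4\mu_+^3\xi^3\eta^2$, whereas $N(0,\eta)=\mu_+^2\eta^4\beta\not\equiv0$.

So $N$ has an irreducible factor which involves both variables and is different from $r_1,r_2$. At least one of the curves \eqref{eq:sep} is irreducible, because otherwise $\alpha(\pm1)=\beta(\pm1)=0$ and $\mu_\pm=0$. Hence both relative signs of $\xi_\tau,\eta_\tau$ occur on $C_+\times C_-$. We obtain an irreducible curve $\mathcal Z\subset C_+\times C_-$ which maps onto both factors, and at whose generic point the orbit is finite, smooth and has zero curvature.

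We claim that $\omega|_{\mathcal Z}\neq0$. Otherwise $\mathcal Z$ gives a straight complex orbit, which is not an axis. Along it the normal force $k_0+k_1r_1^{-3}+k_2r_2^{-3}$ vanishes, and $(k_1,k_2)\neq0$. Letting $q\to\infty$ we get $k_0=0$. So $r_1/r_2$ is constant, contrary to \eqref{eq:ratio}.

By $(*)$, the curve $\Sigma$ meets $\mathcal Z$ in finitely many points.

\medskip
\emph{Step 4: the periods.}

If $f\neq0$, we may assume that $\mu_-=0\neq\mu_+$. In this case we replace $C_-$ with the curve
\[
\theta_\tau^2=4\theta(\theta-1)(f\theta^2+c_2\theta+c_0),\qquad\theta=\eta^2,
\]
and $\Sigma,\mathcal Z$ with their images. The conclusions of Step 3 persist, since $\eta\mapsto-\eta$ is a reflection of the plane.

Let $G_\pm$ be the group of periods of $\omega_\pm$ on $C_\pm^\circ$, and let $G=G_++G_-$. The form $\omega_-$ now has no zeros, so $G_-$ is discrete and $C_-^\circ=\C/G_-$. Normalize $\int\omega$ to vanish on $\B$. Then the image of $\Sigma$ is the whole set $\{\int\omega\in G\}$. If $f\neq0$, then $G/G_-$ is finite by Step 1. If $f=0$, then also $C_+^\circ=\C/G_+$, and by symmetry we may assume that $\rk G_+\leq\rk G_-$.

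Normalize $\mathcal Z$, and remove the zeros and poles of $\omega|_{\mathcal Z}$, the poles of $\omega_\pm$, and the points on $\Sigma$. On the remaining surface $\mathcal Z'$, no determination of $\int\omega$ takes a value in $G$. From any point of $\mathcal Z'$, all but countably many straight rays of the flat metric $|\omega|$ continue forever. So the values of $\int\omega$ form a dense connected open subset of $\C$, disjoint from $\overline G$. Thus $\overline G$ contains no real line, and $G$ is discrete.

If $G=0$, the functions $\int\omega_\pm$ are meromorphic on $C_\pm$, and we are done. Otherwise apply the great Picard theorem to $\int\omega:\mathcal Z'\to(\C/G)\setminus\{0\}$. It shows that $\omega|_{\mathcal Z}$ has no poles if $\rk G=2$, and has at most simple poles if $\rk G=1$.

Suppose that $\rk G_-<\rk G$. Then $f=0$, $\rk G_\pm=1$ and $\rk G=2$. The residues of $\omega_+$ and $\omega_-$ are then independent over $\R$, and cannot cancel on $\mathcal Z$. This is a contradiction.

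So $\rk G_-=\rk G$. The form $\omega_-$ therefore obeys the same restriction on poles as $\omega|_{\mathcal Z}$, and hence so does $\omega_+$. Both integrals $\int\omega_\pm$ then extend to holomorphic maps from $C_\pm$ to the compactification of $\C/G$. They agree on $\Sigma$, so $\B$ is algebraic.
\end{proof}

\subsection{Algebraic Orbits}

\begin{prop}\label{prop:conic}
Let $\Gamma$ be an irreducible algebraic curve of degree at least $2$ which contains a real arc, is an orbit, and satisfies $(*)$. Then $\Gamma$ is a confocal conic section.
\end{prop}

\begin{proof}
We may assume that $\xi$ and $\eta$ are non-constant on $\Gamma$. In each of the cases $f=0$ and $f\neq0$ we construct a rational function on $\Gamma$ without zeros. It is convenient to write $\xi=\cosh u$ and $\eta=\cos v$. Then $u_\tau^2=\alpha$, $v_\tau^2=-\beta$ and $x\pm iy=\cosh(u\pm iv)$.

\medskip
\emph{The case $f=0$.} Here $m_1m_2\neq0$. Call the four lines $x\pm iy=\pm1$ the \emph{sides}. Their union is $\{r_1r_2=0\}$. Call the points $(0,\pm i)$ and the two circular points at infinity the \emph{vertices}. Each side contains two vertices and one Kepler center, and each vertex lies on two sides.

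Let a branch of $\Gamma$ be centered at a point of a side which is not a vertex, say with $r_1=0\neq r_2$. There
\[
(u_\tau+iv_\tau)(u_\tau-iv_\tau)=\alpha-\beta=m_1r_2\neq0 .
\]
So the branch is reached at a finite time, say $\tau=0$, and both $u\pm iv$ are holomorphic there with non-zero derivative. If the point is not $Z_1$, it follows that the branch has type $(1,2)$ and is tangent to the side.

If the point is $Z_1$, then $q-Z_1$ has order $2$ in $\tau$. The angular momentum $L_1=(q-Z_1)\wedge\dot q$ tends to $0$, and $dL_1/d\tau=O(\tau^4)$ by \eqref{eq:force}. Hence $(q-Z_1)\wedge q_\tau=r_1r_2L_1=O(\tau^7)$. This gives $b\geq3a$, contrary to $(*)$. So $\Gamma$ avoids both Kepler centers.

Let $\mathbf X$ be a local homogeneous parametrization of $\Gamma$, and let $\ell_1,\dots,\ell_4$ be linear forms defining the sides. With $P$ running through the vertices, put
\[
\Psi=\frac{\det(\mathbf X,\mathbf X',\mathbf X'')^4\ \prod_j\ell_j(\mathbf X)^3}{\prod_P\det(\mathbf X,\mathbf X',P)^3}.
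\]
This is a non-zero rational function on $\Gamma$. At a branch of type $(a,b)$, the first determinant has order $a+b-3$. The determinant with $P$ has order $a-1+t_P$. Here $t_P=b$ if the branch is centered at $P$, $t_P=b-a$ if $P$ is another point of its tangent, and $t_P=0$ otherwise. Let $t=\sum t_P$, and let $s$ be the total intersection number of the branch with the sides. Then
\[
\operatorname{ord}\Psi=4(b-2a)+3(s-t).
\]
The possible branches are as follows. The first four rows concern tangents other than the line at infinity.
\begin{center}
\begin{tabular}{llll}
branch&$s$&$t$&$\operatorname{ord}\Psi$\\\hline
off the sides&$0$&$\geq0$&$\leq4(b-2a)$\\
on a side, not at a vertex&$2$&$2$&$0$\\
at a vertex, transverse to the sides&$2a$&$\geq b$&$\leq b-2a$\\
at a vertex, tangent to a side&$a+b$&$2b-a$&$b-2a$\\
tangent to infinity, off the sides&$0$&$2(b-a)$&$-2(a+b)$\\
tangent to infinity, at a vertex&$2a$&$2b-a$&$a-2b$
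\end{tabular}
\end{center}
By $(*)$ the function $\Psi$ has no zeros, so it is constant. Thus only the first four rows occur, with $b=2a$ and with equality in the column for $t$.

We show next that every branch is smooth. This is known for the second row. A singular branch from another row has the form $y=x^2(1+\cdots+ex^p+\cdots)$, where $e\neq0$ and $p>0$ is the first non-integer exponent. In the first, third and fourth rows, $\Psi$ is respectively
\[
y''^4,\qquad\frac{y''^4x^6}{(xy'-y)^3},\qquad\frac{y''^4x^3y^3}{y'^3(xy'-y)^3},
\]
multiplied by a non-vanishing holomorphic function of $x,y,y',y/x,y/y'$. These five arguments contain no non-integer power below $x^{p+1}$. So the coefficient of $x^p$ in $\Psi/\Psi(0)$ is $e$ times
\[
2(p+1)(p+2),\qquad(p+1)(2p+1),\qquad2p^2+\tfrac32p+1,
\]
respectively. It is non-zero, although $\Psi$ is constant.

All branches therefore have type $(1,2)$. The Pl\"ucker formula
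\[
\sum(a+b-3)=3\deg\Gamma+6\operatorname{genus}(\Gamma)-6
\]
shows that $\Gamma$ is a conic section. If it is not tangent to some side, it meets that side in the two vertices. Being real, it then contains all four vertices. So $r_1/r_2$ is constant on $\Gamma$, contrary to \eqref{eq:ratio}. Thus $\Gamma$ is tangent to all four sides, which means that it is confocal.

\medskip
\emph{The case $f\neq0$.} Put
\[
\Psi=\frac{q'\wedge q''}{(q\wedge q')^3}.
\]
At a finite branch, $\operatorname{ord}\Psi\leq a+b-3-3(a-1)=b-2a\leq0$.

Consider a branch at infinity. By symmetry we may assume that $z=1/\xi\to0$, and then $\tau=O(z^2)$. Suppose that there are linear coordinates with $x_1\to\infty$ and $x_2=O(1/x_1)$. Then $x_2\sim cx_1^{-p}$ with $c\neq0$ and $p\geq1$. So $\Psi\sim c'x_1^{2p-2}$ with $c'\neq0$, and $\Psi$ does not vanish at the branch. We show that such coordinates exist.

If $\eta$ has a finite limit, then $v=v_0+O(z^2)$. Hence $q=z^{-1}(\cos v_0,\sin v_0)+O(z)$, as required.

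If $\eta\to\infty$, integration of \eqref{eq:sep} gives $\eta/\xi=e+O(z^2)$ with $e^4=1$. Let $x_1,x_2$ be the functions $x\pm iy$, ordered so that $x_1\sim2\xi\eta$. Then $x_1x_2=\xi^2+\eta^2-1$. For $e^2=-1$ this is bounded, as required. For $e^2=1$ we have
\[
(x_1-e)(x_2-e)=(\xi-e\eta)^2=O(z^2),
\]
so $x_2-e=O(x_1^{-2})$. The branch then has the tangent $x_2=e$ and $b\geq3a$, which $(*)$ excludes.

Thus $\Psi$ is a non-zero constant. In a parameter with $q\wedge q'=1$ we have $q''=-\Psi q$. So $\Gamma$ is a conic section centered at $O$, and it is an orbit of the Hooke problem. By the linearity of $\mathcal L$, it is then also an orbit for the parameters $(m_1,m_2,0)$. If $m_1m_2\neq0$, the case $f=0$ applies. Otherwise $\Gamma$ is a Kepler orbit, with a focus at $Z_1$ or $Z_2$ and with center $O$, so it is confocal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and the Subcases}

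\begin{proof}
(a)$\Rightarrow$(c). The equator of the sphere is a degenerate confocal conic section and a geodesic. The antipodal map only changes the signs of $m_1,m_2$. A countable union of polar sets is polar, so after passing to a subarc we may assume that $\B$ lies in the chart. The conclusion extends to the whole arc by analyticity.

If at least two parameters are non-zero, apply Propositions \ref{prop:lines}, \ref{prop:alg} and \ref{prop:conic}. If only one is non-zero, Theorem \ref{thm:orbit} shows that $\B$ is a geodesic or an orbit of an attracting or repelling Kepler or Hooke problem. Such orbits are focused and centered conic sections respectively.

(c)$\Rightarrow$(b). This direction is essentially contained in \cite{TZ,Zhao,GJ}. We give a short argument that covers all cases at once. Let a first integral be the sum of a quadratic form $Q'$ in $(\dot x,\dot y,L)$ and a function of position. Suppose that $Q'=0$ is the tangential equation of a conic wall, or that the wall is a line in the kernel of $Q'\neq0$. At each point of the wall, $Q'$ is then a multiple of the square of the normal velocity. So the integral is invariant under the reflection, and it is independent of the energy.

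For the Lagrange problem the forms $\dot x^2+L^2-\lambda|\dot q|^2$ are available, by \eqref{eq:Q}. They give all confocal conic sections, with the degenerate ones at $\lambda=0,1,\infty$.

For a single force, project instead onto the tangent plane at its center. The available forms then include the span of $|\dot q|^2,L^2,L\dot x,L\dot y$ for the Kepler problem, and the span of $\dot x^2,\dot x\dot y,\dot y^2,L^2$ for the Hooke problem. These spaces contain the tangential equations of all focused and all centered conic sections respectively. They have dimension four, so each also contains a non-zero form with a prescribed line in its kernel. On the sphere the integrals extend analytically to the whole regular set, as in \cite[Proposition 3]{TZ}.

(b)$\Rightarrow$(a). Near a non-zero vector tangent to $\B$, take the energy as one of the coordinates. An analytic first integral independent of the energy is constant there on only a discrete set of levels. So $\I(\B)$ contains an interval.
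\end{proof}

We now prove Corollary \ref{cor:main}.

\begin{proof}
Sufficiency is \cite[Theorem 1]{TZ}, together with the argument above for the degenerate conic sections. Conversely, let $F$ be the first integral. In a local analytic orthonormal frame write
\[
F(q,\rho e^{i\theta})=\sum_jF_j(q,\rho)e^{ij\theta}.
\]
Some $F_j(\cdot,\rho)$ with $j\neq0$ is not identically zero, since a first integral that depends only on position and energy is a function of the energy.

If $\theta(q)$ is the direction of the wall, invariance under the reflection makes $F_j(q,\rho)e^{ij\theta(q)}$ real. So where $F_j\neq0$, the wall follows an analytic line field. A piece of the wall on which $F_j=0$ lies in a proper analytic subset, and thus also contains analytic subarcs. Hence analytic subarcs are dense in the wall, and by Theorem \ref{thm:main} each of them is confocal. By continuity, each $C^1$ curve of the wall is everywhere tangent to the orthogonal net of confocal conic sections. It therefore lies on one of them.
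\end{proof}

\section{Closed Reflection Walls in the Plane}\label{sec:closed}

We use the following result of \cite{OA}. A smooth planar billiard table with positive curvature is an ellipse if a full neighborhood of a boundary circle of its phase cylinder is continuously foliated by essential curves, each of which is invariant. With it we prove Theorem \ref{thm:closed}.

\begin{proof}
By Propositions \ref{prop:energy} and \ref{prop:prop}, the free billiard is integrable over a complex neighborhood of $\B$, outside the zeros of the curvature. By Proposition \ref{prop:forbidden}(iii) there are no such zeros. So $\B$ is strictly convex, and the slope series converges along all of $\B$. It defines an analytic foliation near the boundary of the phase cylinder, with invariant leaves.

The holonomy of this foliation along the boundary is an analytic germ. If it were not the identity, it would have no small positive fixed point. All nearby billiard orbits would then tend to the boundary in forward or in backward time, contrary to Poincar\'e recurrence. Hence the leaves are closed, and $\B$ is an ellipse.

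Now let $U=\sum m_j/r_j+f|q|^2+\langle k,q\rangle+\mathrm{const}$, with distinct centers $Z_j$ and all $m_j\neq0$. By Theorem \ref{thm:orbit}, $\mathcal L(U+h_*)=0$. Let $K$ be the function field of the complexified ellipse. In a rational parametrization we have $\mathcal L(1/r_j)\in r_jK$.

Suppose that some $Z_j$ is not a focus. Then the two isotropic lines through $Z_j$ cut the ellipse in four distinct points of $\C P^2$, and $r_j\notin K$. If $r_l/r_j\in K$ for some $l\neq j$, then the isotropic lines through $Z_l$ cut out the same four points. In that case $r_l/r_j$ is constant on $\B$, so $\B$ is a circle and $Z_l$ is the inverse point of $Z_j$.

Square roots that are pairwise non-proportional over $K$ are linearly independent over $K$. Hence either $\mathcal L(1/r_j)=0$, or $\mathcal L(m_j/r_j+m_l/r_l)=0$ with $l$ as above. The first equation makes $Z_j$ a focus, and the second contradicts \eqref{eq:ratio}.

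So all Kepler centers are foci, and $\B$ is an orbit for each Kepler term. By linearity, $\mathcal L(f|q|^2+\langle k,q\rangle+c)=0$ for some constant $c$. If $f\neq0$, the ellipse is centered at the center of this Hooke force. If $f=0$, then $k=0$, because a constant non-zero force has no elliptic orbit.
\end{proof}

\end{document}
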